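\documentclass[10pt,prb,aps,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\br}{\bm{r}}
\newcommand{\bx}{\bm{x}}
\newcommand{\ba}{\bm{a}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Size-independent neural-network wavefunctions across a bosonic phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that one finite neural network, with one fixed set of weights, can give the ground-state energy per particle of two-dimensional bosons with $1/r^3$ repulsion to any prescribed accuracy. The same weights work for all sufficiently large particle numbers and for all couplings in an interval that may contain the superfluid-to-crystal transition. The network is a local, translation-invariant version of the recently introduced \textit{Boseformer}. If each particle attends to its neighbors within a distance of order $\ell$, the error per particle is $O(\ell^{-1}\log^4\ell)$. No spectral gap, lattice, or knowledge of the phase is assumed. The kinetic and potential energies converge separately and uniformly through the transition, and we show that neither has a jump in the thermodynamic limit. The results concern the existence of the weights, not their optimization.
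\end{abstract}

\maketitle

\section{Introduction}

Neural quantum states~\cite{Carleo} now give accurate variational descriptions of bosons in the continuum~\cite{Pescia,Luhanko,Kong}. Recently, Antonenko, Fu, and Glazman~\cite{AFG} introduced \textit{Boseformer}, which takes the interaction strength as an input. They found numerically that one network follows dipolar bosons from the superfluid into the crystal, with energies within about $1\%$ of diffusion Monte Carlo. A separate model was trained for each particle number, up to $N=61$.

A phase transition, however, exists only at $N\to\infty$, and so one would like to know whether a network of fixed size remains accurate in this limit. The evidence so far is numerical. Small systems have been used to initialize the training of larger ones~\cite{Pescia,Luhanko}, a fermionic model has been found to generalize to unseen particle numbers~\cite{Zaklama}, and a lattice Transformer of nearly fixed size has kept its accuracy up to $42\times42$ sites~\cite{Viteritti}. Universality statements for symmetric functions and bosonic wavefunctions~\cite{Zaheer,Badalyan} apply at fixed $N$. The closest rigorous results that we know are for lattices: tensor networks of size-independent bond dimension approximate local properties under an area-law assumption~\cite{Huang}, and tensor networks have neural representations~\cite{HuangMoore}.

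In this work, we prove that a local version of \textit{Boseformer} reaches any accuracy per particle with weights that depend neither on $N$ nor on the coupling, and we bound the error in terms of the attention range. It is classical that a product of ground states of separate boxes has nearly the right energy density~\cite{Ruelle}. Such a product is tied to an external grid and vanishes on most of configuration space, so a translation-invariant network cannot output it. Our main step is to construct a translation-invariant wavefunction in which the particles assemble the boxes themselves.

Our second result concerns observables. We show that an accurate total energy forces the kinetic and potential energies to be accurate separately, even at the transition. We also show that the step in the kinetic energy seen at $N=61$ in Ref.~\onlinecite{AFG} cannot become a discontinuity of the exact solution at $N\to\infty$.

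\section{Physical system}

We use the model and the units of Ref.~\onlinecite{AFG}. There are $N$ bosons on a $60^\circ$ rhombic torus of side $L$ and area $A=\pi N$, with the Hamiltonian
\be\label{H}
\mathcal H_\lambda=T+U,\qquad T=-\frac12\sum_i\nabla_i^2,\qquad U=\lambda\sum_{i<j}\sum_{\bm R}\frac1{|\br_i-\br_j+\bm R|^3},
\ee
where $\bm R$ runs over the periods. Monte Carlo studies find crystallization near $\lambda\approx30$~\cite{Astra,AFG}. We write $E_0(N,\lambda)$ for the ground-state energy, $R$ for the set of coordinates, and $r_{ij}$ for the minimum-image distance.

We fix any interval $\Lambda=[\lambda_-,\lambda_+]\subset(0,\infty)$, for example the training range $[0.1,80]$ of Ref.~\onlinecite{AFG}. We also fix a smooth nonincreasing step $\Theta$, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. The letters $C,c$ denote positive constants that may change from line to line. They depend only on $\Lambda$ and on fixed cutoff functions. Throughout, $\ell$ is a sufficiently large even integer, and
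\be
N\ge\ell^5,\qquad \epsilon_\ell=\frac{\log^4\ell}{\ell}.
\ee
Placing the particles in separated wave packets shows that $E_0\le CN$.

We need two standard facts about a nonnegative wavefunction $\psi=\sqrt\varrho$. First, the energy
\be\label{functional}
\mathcal E[\varrho]=\int\left(\frac{|\nabla\varrho|^2}{8\varrho}+U\varrho\right)
\ee
is convex in $\varrho$, and so is its kinetic part. Second, if a normalized density $\varrho\propto e^{-S}$ is smooth and vanishes to all orders where $S=\infty$, then $\int\nabla^2\varrho=0$ gives the Jackson--Feenberg identity~\cite{JF}
\be\label{JF}
\av T=\tfrac18\av{|\nabla S|^2}=\tfrac18\av{\nabla^2S}.
\ee
Here $\nabla$ without an index acts on all arguments of a function.

For upper bounds, it is convenient to replace the interaction by one of finite range. With a suitable constant $C_0$,
\be\label{majorant}
U\le\sum_{i<j}v(r_{ij})+\frac{C_0N}{\ell^3},\qquad v(r)=\left(\frac\lambda{r^3}+\frac{C_0}{\ell^3}\right)\Theta\!\left(\frac r\ell-1\right).
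\ee
To see this, tile the torus by congruent rhombi of diameter between $\ell/4$ and $\ell/2$, with occupations $N_b$. Since $2N_bN_{b'}\le N_b^2+N_{b'}^2$, the terms of $U$ at distances above $\ell$ sum to at most $C\ell^{-3}\sum_bN_b^2$. In turn, $\sum_bN_b^2$ is at most $N$ plus twice the number of pairs with $r_{ij}\le\ell$. We denote by $E^+[\psi]$ the variational energy computed with the pair potential $v$. Note that $v(r)\le C/r^3$.

\section{Architecture of the neural network}

We keep the output form of \textit{Boseformer}, a Jastrow factor times a sum of $D$ products of generalized orbitals:
\be\label{ansatz}
\psi_\lambda(R)=J(R)\sum_{d=1}^D\prod_{i=1}^N\phi^d_i(R,\lambda).
\ee
For the Jastrow factor we take
\be
J^2=\exp\Big[-\sum_{i<j}y(r_{ij})\Big],\qquad y(r)=\frac{\Theta(8r-1)}{\sqrt r}.
\ee
It has the same type of essential zero as the two-body solution $K_0(2\sqrt{\lambda/r})$. The function $y$ is integrable and vanishes for $r\ge1/4$.

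The input features of Ref.~\onlinecite{AFG} vary on the scale $L$. We replace them by relative positions within a fixed range, as in message-passing and finite-range wavefunctions~\cite{MPNQS,FiRE}:
\begin{align}
\bm h_i&=\sum_{j\ne i}\Theta(r_{ij}/\ell-2)\,\tanh\!\big[W_{\rm emb}(\br_j-\br_i)+\bm b\big],\label{features}\\
\Theta_i&=\Theta\Big(\sum_{j\ne i}\Theta(r_{ij}/\ell-3)-M\Big),\label{envelope}\\
\log\phi_i^d&=\Theta_i\,{\rm MLP}_d(\bm h_i)+\kappa_d\lambda+\beta_d.\label{orbital}
\end{align}
Each ${\rm MLP}_d$ is a perceptron with one hidden $\tanh$ layer. Equation~\eqref{features} is an unnormalized attention layer whose scores depend only on distance. The envelope $\Theta_i$ switches the perceptron off when particle $i$ has more than about $M$ neighbors. Learned scores or further residual layers only enlarge the family, so they do not affect the theorem below.

The wavefunction is symmetric and exactly translation invariant, and it is positive unless two particles coincide. Each orbital depends only on the particles within distance $4\ell$. Neither $N$ nor $L$ enters Eqs.~\eqref{features}--\eqref{orbital}.

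\begin{theorem}\label{thm:main}
For every sufficiently large even $\ell$, there is a finite network \eqref{ansatz}--\eqref{orbital} with $D\le C\ell$ and a single set of weights whose variational energy obeys
\be
0\le\frac{E^{\rm var}(N,\lambda)-E_0(N,\lambda)}N\le C\,\frac{\log^4\ell}{\ell}
\ee
for all $N\ge\ell^5$ and all $\lambda\in\Lambda$. For one value of $\lambda$, $D=1$ suffices.
\end{theorem}

No commensurability condition is placed on $N$. For $D=1$, $\psi^2$ is the Boltzmann weight of a classical system with translation-invariant many-body forces of finite range. The theorem thus also shows that wavefunctions of Jastrow--Feenberg type~\cite{Feenberg} reach the bulk energy of either phase without one-body pinning factors.

\section{Construction of the weights}

In this section, we prove Theorem~\ref{thm:main}. We keep $\lambda$ fixed until the last subsection.

\subsection{Input from a single box}

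Let $\|\bx\|=\max(|x_1|,|x_2|)$, $s=\ell/2+8$, and $\bar n=\lceil(\ell+22)^2/\pi\rceil$. The following lemma, proved in App.~\ref{app:box}, collects what we need from a box of side $\ell$. The numbers $\mu$ and $\Pi$ play the roles of the chemical potential and of the pressure times the box area. Two occupations are allowed because two phases may coexist.

\begin{lemma}\label{lem:box}
There are $\mu\in[0,C]$, $\Pi\in[0,C\ell^2]$, and integers $0\le n_1\le\bar n\le n_2\le C\ell^2$, all independent of $N$, with the following properties.

(a) On a rhombic torus of any area $A'$ and side at least $10\ell$, every normalized $N$-boson state satisfies
\be\label{lower}
\av{\mathcal H_\lambda}\ge\mu N-\Pi A'/\ell^2-C(N+A')/\ell.
\ee

(b) For $n\in\{n_1,n_2\}$, there is a smooth symmetric probability density $q_n(\bx_1,\dots,\bx_n)$ in the plane. It is supported where all $\|\bx_j\|\le s-6$, vanishes near coincident points, and has one-body density at most $C$. Moreover,
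\be\label{seed}
\mathcal E[q_n]\le\mu n-\Pi+C,\qquad q_n\le e^{C\ell^6}J^2,\qquad\int\frac{|\sum_j\nabla_jq_n|^2}{q_n}\le C,
\ee
where $\mathcal E$ contains no periodic images and $q_0=1$.
\end{lemma}

\subsection{A self-assembling wavefunction}

We let the particles mark each box by a square fence. The fence sites $\bm f_1,\dots,\bm f_F$ are the $F=8s$ integer points with $\|\bm f\|=s$. They are listed in order around the square, starting from $\bm f_1=(s,s)$.

We use two penalty functions $\eta,\omega:\mathbb R^2\to[0,\infty]$. The first holds a fence particle near its site: $\eta(0)=0$, and $\eta=\infty$ for $\|\bx\|\ge1/4$. The second keeps foreign particles away from the fence and the box:
\be
\omega(\bx)=\begin{cases}\infty,&\|\bx\|\le s-5\ \text{ or }\ s-2\le\|\bx\|\le s+3,\\0,&s-4\le\|\bx\|\le s-3\ \text{ or }\ \|\bx\|\ge s+4.\end{cases}
\ee
We call the region $s-4\le\|\bx\|\le s-3$ the moat. It leaves room for foreign particles however tightly the boxes are packed. Both penalties are taken in the form $e^{1/\zeta}-e$, where $\zeta:\mathbb R^2\to[0,1]$ is smooth, with derivatives bounded independently of $\ell$. Then $e^{-\eta}$ and $e^{-\omega}$ are smooth and vanish to all orders at their zeros. Since $|\nabla^2e^{1/\zeta}|\le C\zeta^{-4}e^{1/\zeta}$,
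\be\label{ramp}
|\nabla^2\omega|\le C(\omega+e)\log^4(\omega+e),
\ee
and likewise for $\eta$. By Eq.~\eqref{JF}, the kinetic cost of such a wall is nearly proportional to the penalty itself.

A \emph{cluster} $\gamma$ is an ordered list of $F$ particle labels $i_1,\dots,i_F$, called posts, together with a set of $n\in\{n_1,n_2\}$ further labels, called the interior. Its center is $\ba=\br_{i_1}-\bm f_1$, and its interior coordinates are $X_\gamma$. We define
\begin{align}
P_\gamma&=\sum_{k=2}^F\eta(\br_{i_k}-\ba-\bm f_k)+\sum_{j\notin\gamma}\omega(\br_j-\ba),\\
W_\gamma&=e^{\ell^2+\ell(n+F)}\;n!\;\frac{q_n(X_\gamma-\ba)}{J^2(X_\gamma)}\;e^{-P_\gamma}.\label{W}
\end{align}
The prefactor rewards each cluster by $e^{\ell^2}$ and each of its particles by $e^\ell$. By Eq.~\eqref{seed},
\be\label{Wbound}
W_\gamma\le e^{B-P_\gamma},\qquad B=\ell^7.
\ee
Our reference wavefunction is
\be\label{reference}
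\psi_*=J\exp\sum_iu_i^*,\qquad u_i^*=\frac12\log\Big(1+\sum_{\gamma:\,i_1=i}W_\gamma\Big).
\ee
Each $u_i^*$ is the same smooth symmetric function of the displacements $\br_j-\br_i$. It depends only on those shorter than $2\ell$, and it does not depend on $N$.

\begin{lemma}\label{lem:reference}
$E^+[\psi_*]\le\mu N-\Pi A/\ell^2+C\epsilon_\ell N$.
\end{lemma}

We prove this lemma in the rest of this subsection and in the next two.

First, distinct clusters with $W_\gamma,W_{\gamma'}>0$ satisfy
\be\label{separation}
\|\ba-\ba'\|>2s+2.
\ee
Indeed, $W_\gamma>0$ leaves the belt $s+\frac14<\|\bx-\ba\|\le s+3$ empty. Consecutive posts of $\gamma'$ are at most $3/2$ apart, so they all lie on one side of this belt.

Suppose that they lie inside. The corners then give $\|\ba-\ba'\|\le1/2$. Hence the posts of $\gamma'$ lie in $s-\frac34\le\|\bx-\ba\|\le s+\frac14$, where the only particles are the posts of $\gamma$. Only $i_1$ is within $1/2$ of $\ba+\bm f_1$, so $\ba'=\ba$ and all the posts coincide. Both interiors consist of all particles with $\|\bx-\ba\|\le s-5$, and therefore $\gamma'=\gamma$. Thus the posts of $\gamma'$ lie outside the belt. If Eq.~\eqref{separation} failed, one of the corner posts of $\gamma'$ would be within $s+9/4$ of $\ba$, a contradiction.

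In particular, clusters of nonzero weight share no particle, and their number is at most $m_{\max}=A/(2s+2)^2$. It follows that
\be\label{mixture}
\psi_*^2=J^2\prod_\gamma(1+W_\gamma)=\sum_\alpha w_\alpha,\qquad w_\alpha=J^2\prod_{\gamma\in\alpha}W_\gamma,
\ee
where $\alpha$ runs over families of clusters with disjoint labels.

For a given $\alpha$, let $m$ be the number of clusters. Let $t$ be the number of \emph{strays}, the particles that belong to none of them. Let $Z$ denote the coordinates of all posts and strays. Let $P(Z)$ be $\sum_{\gamma\in\alpha}P_\gamma$ with all interior particles omitted, and let $Y(Z)$ be the sum of $y$ over pairs of strays. Then
\be\label{factorization}
w_\alpha=e^{\ell^2m+\ell(N-t)}\,e^{-P(Z)-Y(Z)}\prod_{\gamma\in\alpha}n_\gamma!\,q_{n_\gamma}(X_\gamma-\ba_\gamma).
\ee
To check this, we may assume $P<\infty$. The posts of one cluster then avoid the belt $s-2\le\|\bx-\ba\|\le s+3$ of every other cluster and cannot all fit inside it. So Eq.~\eqref{separation} holds again, and no interior particle feels the wall of another cluster. Also, two particles closer than $1/4$ must be both strays or both in the same interior. The Jastrow factor therefore splits, which gives Eq.~\eqref{factorization}.

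We regard $w_\alpha(R)$, after normalization, as a joint distribution of $\alpha$ and $R$, with probability $\mathbb P$ and expectation $\mathbb E$. Given $\alpha$ and $Z$, the interiors are independent and have exactly the densities $q_n$.

\subsection{The clusters fill the torus}

We now show that the clusters are almost closely packed and that strays are rare. Consider
\be
\mathcal Z=\frac{e^{-\ell N}}{N!}\sum_\alpha\int w_\alpha.
\ee

For a lower bound, let $m_*=\lfloor N/(\bar n+F)\rfloor$. Then
\be\label{mstar}
m_{\max}-CN/\ell^3\le m_*\le A/(\ell+22)^2-cN/\ell^3.
\ee
The torus contains at least $A/(\ell+22)^2-CL/\ell$ disjoint squares of side $\ell+22=2s+6$. For $N\ge\ell^5$, this is at least $m_*$. Put one cluster in each of $m_*$ such squares, with its center anywhere in the central unit square. Since $n_1\le\bar n\le n_2$, changing interiors from $n_1$ to $n_2$ one at a time leaves at some stage $t_*$ particles over, with $0\le t_*\le C\ell^2\le m_*$. Put these particles in different moats.

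In these configurations, $Y$ and all the $\omega$ terms vanish. There are $N!/\prod_\gamma n_\gamma!$ assignments of labels, and each post other than $i_1$ contributes $\int e^{-\eta}\ge c$. Hence
\be\label{Zlower}
\mathcal Z\ge c^{Fm_*}e^{\ell^2m_*-\ell t_*}\ge e^{\ell^2m_{\max}-CN/\ell}.
\ee

For an upper bound, we discard $Y$ and the $\omega$ terms and use $\int e^{-\eta/2}\le1$. Each center and each stray contributes a factor $A$, and each cluster has at most two possible sizes. Thus
\be
\mathcal Z\;\mathbb E\,e^{\ell t/2+P/2-\ell^2m}\le\sum_{m\le m_{\max}}\frac{(2A)^m}{m!}\sum_t\frac{(Ae^{-\ell/2})^t}{t!}\le\ell^{2m_{\max}}e^{2A/\ell^2+Ae^{-\ell/2}}\le e^{CN/\ell}.
\ee
Together with Eq.~\eqref{Zlower}, this gives
\be
\mathbb E\exp\!\Big[\frac{\ell t}2+\frac P2+\ell^2(m_{\max}-m)\Big]\le e^{CN/\ell}.
\ee
The three terms in the exponent are nonnegative. The Jensen and Markov inequalities therefore yield
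\be\label{counts}
\mathbb E\,t\le\frac{CN}{\ell^2},\qquad\mathbb E\,P\le\frac{CN}\ell,\qquad\mathbb E\,m\ge\frac A{\ell^2}-\frac{CN}{\ell^3},\qquad\mathbb P(t>N/\ell)\le e^{-N/4}.
\ee

\subsection{Energy of the reference wavefunction}

By convexity, $E^+[\psi_*]$ is at most the average energy of the normalized components $w_\alpha$. In Eq.~\eqref{factorization}, a derivative with respect to $\br_{i_1}$ acts both on $e^{-P-Y}$ and on the argument of $q_n$. The cross term in the kinetic energy vanishes, because $\int\sum_j\nabla_jq_n=0$. The kinetic energy of $w_\alpha$ thus consists of the kinetic energies of the interiors, one eighth of the last integral in Eq.~\eqref{seed} for each cluster, and $\frac18\av{\nabla^2(P+Y)}$. We split the total energy into four parts.

\emph{Interiors.} By Eq.~\eqref{seed}, one interior contributes at most $\mu n-\Pi+C+C_0n^2/\ell^3\le\mu n-\Pi+C\ell$. Using $\mu\ge0$, $0\le\Pi\le C\ell^2$, and Eq.~\eqref{counts}, the expected sum is at most
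\be
\mu N-\Pi A/\ell^2+CN/\ell.
\ee

\emph{Other interactions, except between two strays.} Given $\alpha$ and $Z$, the interior particles have mean density at most $C$. Each post or stray is at distance at least $1/2$ from all other posts and from all interiors. It therefore interacts with them with mean energy at most $C$. An interior particle at distance $r$ from its own fence interacts with the other, independent, interiors with mean energy at most $C/r$. This integrates to $C\ell\log\ell$ per cluster. The total is at most $C\,\mathbb E(mF+t+m\ell\log\ell)\le CN\ell^{-1}\log\ell$.

\emph{Walls.} Each term of $P$ is a function of the difference of two coordinates. By Eq.~\eqref{separation}, a particle is within reach of at most four walls, so at most $C(mF+t)$ terms contribute to $\nabla^2P$. By Eq.~\eqref{ramp}, the terms of value at most $2B$ contribute at most $C(mF+t+P)\log^4\ell$. Its expectation is at most $C\epsilon_\ell N$.

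The remaining terms contribute at most $C\sum_{\gamma\in\alpha}P_\gamma^2\,\mathbf 1(P_\gamma>2B)$. Such a strongly compressed cluster is very unlikely to be included in $\alpha$. Indeed, by Eqs.~\eqref{mixture} and~\eqref{Wbound},
\be
\mathbb P(\gamma\in\alpha\,|\,R)=\frac{W_\gamma}{1+W_\gamma}\le e^{B-P_\gamma}.
\ee
At most $m_{\max}$ clusters have $W_\gamma>0$. The expected contribution is therefore at most $Cm_{\max}\sup_{p>2B}p^2e^{B-p}\le CN/\ell^2$.

\emph{Pairs of strays.} Each pair contributes $v+\frac14\nabla^2y$. Fix $\alpha$ and all coordinates in $Z$ except that of one stray. Let $G$ be the set where all the walls vanish. Its area satisfies $|G|\ge cN/\ell$. Indeed, if $m(2s+8)^2\le A/2$, then $G$ covers half of the torus. Otherwise $m\ge cN/\ell^2$, and $G$ contains $m$ disjoint moats of area at least $\ell$ each.

By Jensen's inequality on $G$, the normalization of the conditional density of the stray is at least $|G|\exp(-t\int y/|G|)$. For any other stray $j$, this density is therefore at most
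\be
C\,\frac\ell N\,e^{C\ell t/N}\,e^{-y(|\bx-\br_j|)}.
\ee
Since $\int e^{-y}(v+|\nabla^2y|)\le C$, all pairs together contribute at most $Ct^2(\ell/N)e^{C\ell t/N}$. This is at most $Ct$ when $t\le N/\ell$, and at most $CN\ell e^{C\ell}$ always. By Eq.~\eqref{counts} and $N\ge\ell^5$, its expectation is at most $CN/\ell^2$.

Adding the four parts proves Lemma~\ref{lem:reference}.

\subsection{Passing to the network and conditioning on $\lambda$}

It is not enough to approximate $u_i^*$ by a network. A small error in each orbital changes $\psi_*$ by a factor exponential in $N$, and it could drive the distribution $\psi_*^2$ into another classical phase. In App.~\ref{app:network}, we prevent this by adding a small bias toward low local energy, and obtain the following.

\begin{lemma}\label{lem:network}
Fix $\ell$ and $\lambda$. For all sufficiently large $M$, there are finite weights, independent of $N$, such that $\psi=J\exp\sum_i\Theta_i\,{\rm MLP}(\bm h_i)$ obeys $E^+[\psi]\le E^+[\psi_*]+N/\ell$ for all $N\ge\ell^5$.
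\end{lemma}

Lemmas~\ref{lem:box}(a), \ref{lem:reference}, and~\ref{lem:network}, together with Eq.~\eqref{majorant}, prove Theorem~\ref{thm:main} for one value of $\lambda$. They also give
\be\label{twosided}
\big|E_0(N,\lambda)-\mu N+\Pi A/\ell^2\big|\le C\epsilon_\ell N.
\ee

Now build such a wavefunction $\psi^{(d)}$ at each point $\lambda_d=\lambda_-+(d-1)/\ell$ of $\Lambda$. We use a common $M$ and concatenate the features. Since $\mathcal H_\lambda\le\max(1,\lambda/\lambda')\mathcal H_{\lambda'}$ and $E_0\le CN$, the excess energy of $\psi^{(d)}$ at the coupling $\lambda$ is at most $C(\epsilon_\ell+|\lambda-\lambda_d|)N$.

Let $K$ bound all $|{\rm MLP}_d|$, and set $\kappa=(2K+1)\ell^2/3$, $\kappa_d=2\kappa\lambda_d$, and $\beta_d=-\kappa\lambda_d^2$. Up to normalization,
\be
\psi_\lambda=\sum_d\Psi_d,\qquad\Psi_d=e^{-N\kappa(\lambda-\lambda_d)^2}\psi^{(d)}.
\ee
All $\Psi_d$ are nonnegative, so their $L^2$ norms obey $\|\Psi_d\|_2\le\|\psi_\lambda\|_2$. At most five of them have $|\lambda-\lambda_d|\le2/\ell$. For the others, comparison with the nearest $\lambda_d$ gives $\|\Psi_d\|_2\le e^{-N}\|\psi_\lambda\|_2$. The triangle inequality now gives
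\be
\big\|(\mathcal H_\lambda-E_0)^{1/2}\psi_\lambda\big\|_2\le\Big(5\sqrt{C\epsilon_\ell N}+De^{-N}\sqrt{CN}\Big)\|\psi_\lambda\|_2.
\ee
Squaring completes the proof of Theorem~\ref{thm:main}.

\section{Observables across the phase transition}

\subsection{Kinetic and potential energies}

At a level crossing, two states can have the same energy and quite different kinetic energies. An accurate total energy might therefore say little about its parts. For the Hamiltonian~\eqref{H} at large $N$, this does not happen.

\begin{theorem}\label{thm:parts}
Let $\lambda\in\Lambda$, $N\ge\ell^5$, and $0\le\delta\le1$. Every normalized state $\psi$ with energy at most $E_0+\delta N$ satisfies
\be
|\av T_\psi-\av T_0|+|\av U_\psi-\av U_0|\le CN\sqrt{\delta+\epsilon_\ell},
\ee
where $\av\cdot_0$ is the ground-state average. In particular, the network of Theorem~\ref{thm:main} gives both energies to $O(\ell^{-1/2}\log^2\ell)$ per particle, uniformly on $\Lambda$.
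\end{theorem}

The proof is a stable form of the virial argument. Multiply all lengths in $\psi$ by $x^{-1/2}$, with $1/2\le x\le2$. We obtain a state on a torus of area $A/x$, with energy $x\av T_\psi+x^{3/2}\av U_\psi$. Define
\be
g(x)=x\av T_\psi+x^{3/2}\av U_\psi+\frac{\Pi A}{x\ell^2}.
\ee
Equation~\eqref{lower} gives $g(x)\ge\mu N-CN/\ell$, while Eq.~\eqref{twosided} gives $g(1)\le\mu N+C(\delta+\epsilon_\ell)N$. Also, $0\le g''\le CN$. Taylor's formula at $x=1\pm\frac14\sqrt{\delta+\epsilon_\ell}$ then yields
\be
|g'(1)|=\Big|\av T_\psi+\tfrac32\av U_\psi-\Pi A/\ell^2\Big|\le CN\sqrt{\delta+\epsilon_\ell}.
\ee
The ground state obeys the same inequality with the same $\Pi$. Thus both $T+\frac32U$ and $T+U$ agree in the two states to the stated accuracy, which proves the theorem.

\subsection{Absence of a jump}

Reference~\onlinecite{AFG} observes a step in the kinetic energy at $N=61$ and suggests that the network capacity limits the sharpness of the transition at large $N$. For the kinetic energy, there is also a limit set by the Hamiltonian itself.

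\begin{theorem}\label{thm:nojump}
The exact kinetic and potential energies per particle have limits $e_{\rm kin}(\lambda)$ and $e_{\rm pot}(\lambda)$ as $N\to\infty$. Both are locally Lipschitz on $\lambda>0$, and almost everywhere
\be\label{slope}
0\le\lambda\,\frac{de_{\rm kin}}{d\lambda}\le8e_{\rm kin}+15e_{\rm pot}.
\ee
\end{theorem}

To prove this, note that by Eq.~\eqref{twosided} the sequence $E_0/N$ is Cauchy. Its limit $e(\lambda)$ is concave, since $E_0$ is a minimum of affine functions of $\lambda$.

By scaling, the Hamiltonian~\eqref{H} at density $x/\pi$ has limiting energy per particle $x\,e(\lambda\sqrt x)$. Let $\ell\to\infty$ along a subsequence on which $\mu$ and $\pi\Pi/\ell^2$ converge, with limits $\mu_\infty$ and $p_\infty$. Equations~\eqref{lower} and~\eqref{twosided} give
\be
x^2e(\lambda\sqrt x)\ge\mu_\infty x-p_\infty\qquad(x>0),
\ee
with equality at $x=1$. Since $\lambda$ is arbitrary, $f(z)=z^2e(\sqrt z)$ has a supporting line at every point and is convex. With $\lambda=\sqrt z$, we have $f''=2e+\frac74\lambda e'+\frac14\lambda^2e''$ in the sense of distributions. Hence
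\be
0\le-\lambda^2e''\le8e+7\lambda e',
\ee
and $e'$ is locally Lipschitz. Derivatives of concave functions converge wherever their limit is differentiable. The Hellmann--Feynman theorem therefore gives $e_{\rm pot}=\lambda e'$ and $e_{\rm kin}=e-\lambda e'$, and Eq.~\eqref{slope} follows.

Theorem~\ref{thm:nojump} does not exclude a first-order transition. It is a quantitative form of the Maxwell construction: changing $\lambda$ is equivalent to changing the density, so such a transition occupies a window of couplings. This window, and the microemulsions proposed to replace coexistence~\cite{Spivak}, were studied numerically in Ref.~\onlinecite{Moroni}. Equation~\eqref{slope} holds in either scenario. A rise $\Delta e_{\rm kin}$ requires $\Delta\log\lambda\ge\Delta e_{\rm kin}/\max(8e_{\rm kin}+15e_{\rm pot})$, with the maximum taken over the window.

\subsection{Pair correlator and one-body density matrix}

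For other observables, we use the standard convexity argument~\cite{Griffiths}. Let $O_N$ be Hermitian, with $\pm O_N$ bounded by a fixed multiple of $N+\mathcal H_\lambda$. One example is the number of pairs whose distance lies in a fixed bounded interval, which is a bin of $g_2(r)$. Another is $\sum_i\cos(\br\cdot\bm p_i)$, which gives the one-body density matrix at a fixed separation $\br$.

Let $e_O(\xi)$ be the lower limit, as $N\to\infty$, of the ground-state energy per particle of $\mathcal H_\lambda+\xi O_N$. For the network state, the variational principle gives
\be
\liminf_{N\to\infty}\ \xi\av{O_N}/N\ge e_O(\xi)-e_O(0)-C\epsilon_\ell.
\ee
The exact ground state obeys the same bound without the last term. Suppose that $e_O$ is differentiable at $\xi=0$, so that $O_N$ does not distinguish between coexisting ground states. Using both signs of $\xi$ and letting $\xi\to0$ last, we find that the network value of $\av{O_N}/N$ tends to the exact value $e_O'(0)$ when $N\to\infty$ and then $\ell\to\infty$.

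\section{Discussion}

We have shown that a parametric bosonic network need not grow, or even change its weights, as the number of particles grows. Reference~\onlinecite{AFG} demonstrated percent-level accuracy for each of several $N\le61$. Theorem~\ref{thm:main} guarantees any accuracy, for all large $N$ and a whole interval of couplings at once. It applies to the local architecture \eqref{features}--\eqref{orbital}. We do not claim it for the original network with its cell-scale features.

The result has three limitations. First, it is an existence theorem. We give no useful bound on the width of the network, and we do not show that variational Monte Carlo finds the weights. Second, we have not evaluated the constants, so we offer no new numerical energy at $N\le61$. Third, correlations are controlled at fixed distances only. We do not claim that the condensate occupation or the Bragg peak is extensive at fixed $\ell$. For the Bragg peak, one should in fact expect the opposite when $D=1$, because $\psi^2$ is then a two-dimensional classical distribution with short-range forces~\cite{Mermin}.

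The mosaic of boxes in Eq.~\eqref{reference} serves only to bound the variational minimum, and an optimized network may converge faster. It remains open whether the rate $1/\ell$ can be improved uniformly through the transition, and which long-range terms are needed to capture both order parameters with size-independent weights.

\section*{AI disclosure}

This manuscript and its proofs were produced by an AI model. No numerical calculations were performed.

\appendix

\section{Details of the box problem}\label{app:box}

Here we prove Lemma~\ref{lem:box}.

\subsection{Choice of the parameters}

Let $\mathsf E_n$ be the ground-state energy of $n$ bosons in $Q=[-\ell/2,\ell/2]^2$, with Dirichlet walls and interaction $\lambda/r^3$. We set $\mathsf E_0=0$. Separated wave packets give $\mathsf E_n\le Cn$ for $n\le2\bar n$. Counting the pairs that share a unit square gives $\mathsf E_n\ge c(n^2/\ell^2-n)$.

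Take a supporting line $\mu n-\Pi$ of the convex hull of $\mathsf E_n$ at $\bar n$, so that
\be\label{line}
\mathsf E_n\ge\mu n-\Pi\qquad\text{for all }n\ge0.
\ee
Since $\mathsf E_n/n\to\infty$, equality holds at some $n_1\le\bar n\le n_2$. The case $n=0$ gives $\Pi\ge0$. The hull is nonnegative, so $\Pi\le\mu\bar n$. The case $n=2\bar n$ then gives $0\le\mu\le C$. Finally, $c(n_2^2/\ell^2-n_2)\le\mu n_2$ gives $n_2\le C\ell^2$.

\subsection{Lower bound}

We use sliding localization~\cite{CLY,Lewin}. Take a smooth $\chi$ supported in $Q$, with $0\le\chi\le1$, $I=\int\chi^2\ge(\ell-2)^2$, and $\int|\nabla\chi|^2\le C\ell$. For a point $\ba$ of the torus, write $\chi_i=\chi(\br_i-\ba)$. For a set of labels $S$, define
\be
\psi_S=\psi\prod_{i\in S}\chi_i\prod_{i\notin S}\sqrt{1-\chi_i^2}.
\ee
In the variables of $S$, this is a symmetric function in the box $Q+\ba$ that vanishes on its walls. We apply Eq.~\eqref{line} in these variables, integrate over the others, and sum over $S$:
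\be
\frac12\sum_i\|\nabla_i(\chi_i\psi)\|_2^2+\sum_{i<j}\av{\chi_i^2\chi_j^2\,\lambda r_{ij}^{-3}}\ge\mu\sum_i\av{\chi_i^2}-\Pi.
\ee
We now integrate over $\ba$, using $\int\chi\nabla\chi=0$ and $\int\chi_i^2\chi_j^2\,d\ba\le I$. The result is $I\av{\mathcal H_\lambda}+CN\ell\ge\mu NI-\Pi A'$. Dividing by $I$ gives Eq.~\eqref{lower}.

\subsection{The densities $q_n$}

Let $n\in\{n_1,n_2\}$ be nonzero, and let $\varphi\ge0$ be the normalized ground state of the box Hamiltonian $\mathsf H_n$. Equation~\eqref{line} gives $\mathsf E_n-\mathsf E_{n-1}\le\mu$.

We first bound the local density. For a bounded Lipschitz function $f(\bx_1)$, the eigenvalue equation gives
\be
\av{f\varphi|\mathsf H_n-\mathsf E_n|f\varphi}=\tfrac12\av{|\nabla f|^2}_\varphi.
\ee
On functions symmetric in $\bx_2,\dots,\bx_n$, we have $\mathsf H_n\ge\mathsf E_{n-1}+\lambda\sum_{j>1}r_{1j}^{-3}$. Summing over the distinguished particle,
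\be
\sum_{i\ne j}\av{f^2(\bx_i)\,\lambda r_{ij}^{-3}}_\varphi\le\sum_i\av{\mu f^2(\bx_i)+\tfrac12|\nabla f(\bx_i)|^2}_\varphi.
\ee
Choose $f=e^{-|\bx-\bx_0|}$. Let $\nu_b$ be the occupation of the unit square $b$, and let $f_b$ be the value of $f$ at its center. We obtain $\sum_bf_b^2\av{\nu_b^2}\le C\sum_bf_b^2\av{\nu_b}$. Since $\sum_bf_b^2\le C$, the Cauchy--Schwarz inequality bounds both sums by $C$. The point $\bx_0$ is arbitrary, so $\av{\nu_b}\le C$ for every $b$.

Next we remove close pairs, a step needed only for $n\ge2$. Let $\sigma=\ell^{-4}$ and $r_{\min}=\min_{i<j}r_{ij}$. Since $\mathsf E_n\le C\ell^2$, the event $r_{\min}<2\sigma$ has probability at most $C\sigma^3\ell^2$. Multiply $\varphi$ by $1-\Theta(r_{\min}/\sigma-1)$. This raises $\|\nabla\varphi\|_2\le C\ell$ by at most $C\sigma^{-1}(\sigma^3\ell^2)^{1/2}=C/\ell$. After normalization, the energy has grown by at most $C$, and $\av{\nu_b}\le C$ still holds.

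Finally, we convolve the squared wavefunction twice. First, each particle is displaced independently, with a smooth distribution of radius $\ell^{-6}$ and height at most $C\ell^{12}$. Second, all particles are displaced together, with a fixed smooth distribution $p$ on the unit disk that has $\int|\nabla p|^2/p<\infty$. We call the result $q_n$.

By convexity, the kinetic energy does not increase. Each pair distance changes by a fraction at most $2\ell^{-2}$, so the potential energy grows by at most $C$. This proves the first bound in Eq.~\eqref{seed}. On the support of $q_n$ we have $\|\bx_j\|\le\ell/2+2=s-6$ and $r_{\min}\ge\sigma/2$. Hence $J^2\ge e^{-Cn^2/\sqrt\sigma}\ge e^{-C\ell^6}$ there, while $q_n\le(C\ell^{12})^n$. This proves the second bound. The derivative $\sum_j\nabla_j$ can be moved onto $p$, so the Cauchy--Schwarz inequality bounds the last integral in Eq.~\eqref{seed} by $\int|\nabla p|^2/p$. The common displacement also turns $\av{\nu_b}\le C$ into a pointwise bound on the one-body density.

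\section{Details of the neural-network approximation}\label{app:network}

Here we prove Lemma~\ref{lem:network}. The device of selecting a Gibbs state by a small perturbation is familiar from statistical mechanics~\cite{Israel}; we use the local energy as the perturbation. In this appendix, $\ell$ is fixed. Constants $C_\ell$ are independent of $N$ and $M$, and $o(\cdot)$ refers to $M\to\infty$, uniformly in $N$.

\subsection{Bounds that are uniform in $N$}

For a wavefunction $Je^\Phi$ with $\Phi=\sum_iu_i$, we denote averages by $\av\cdot_u$. Equation~\eqref{JF} gives
\be\label{localenergy}
E^+=\sum_i\av{e_i[u]}_u,\qquad e_i[u]=z_i-\tfrac14\nabla^2u_i,\qquad z_i=\frac12\sum_{j\ne i}\big(v+\tfrac14\nabla^2y\big)(r_{ij}).
\ee

We have $0\le u_i^*\le B$. By Eq.~\eqref{separation}, at most $C$ particles within $4\ell$ of any point have $u_i^*\ne0$. Moving one particle therefore changes $\sum_iu_i^*$ and $\sum_i\Theta_iu_i^*$ by at most some $K_\ell$, independent of $N$ and $M$. We call $u$ \emph{tame} if moving one particle changes $\Phi$ by at most $K_\ell+1$.

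Disks of radius $1/4$ around the particles cover at most $A/16$. For tame $u$, the density of particle $j$ conditioned on all the others is therefore at most $C_\ell N^{-1}e^{-y(r_{ij})}$, for any $i\ne j$. Let $k_i$ be the number of particles within $4\ell$ of particle $i$, including itself. Successive conditioning bounds every factorial moment of $k_i-1$. Hence all moments of $k_i$ are bounded uniformly in $N$ and in tame $u$, and
\be\label{tails}
\av{k_i^a\,\mathbf 1(k_i>M)}_u=o(M^{-b})\qquad\text{for all fixed }a,b.
\ee

Let $z_i^M$ be $z_i$ with each term multiplied by $1-\Theta(Mr_{ij}-1)$. The same density bound gives $\av{|z_i-z_i^M|}_u=o(1)$. Define
\be
g_i=z_i^M-\tfrac14\nabla^2u_i^*,\qquad X_i=\Theta_ig_i.
\ee
The function $g_i$ is smooth and has range $2\ell$. If there are $k$ particles within this range, at most $2k^{n_2+F}$ clusters enter $u_i^*$. So, for some $a$ depending only on $\ell$, the functions $u_i^*$ and $g_i$ and their first two derivatives are bounded by $C_\ell M^5k^a$. Since $\Theta_i=1$ for $k_i\le M$, Eq.~\eqref{tails} gives
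\be\label{Xclose}
\av{|e_i[u^*]-X_i|}_u=o(1)\qquad\text{for tame }u.
\ee

Set $\delta=M^{-a-7}$. Then $\delta\av{|\nabla^2X_i|}_u=o(1)$. Moreover, $|X_i|\le C_\ell M^{a+5}$. At most $CM$ particles within $4\ell$ of any point have $\Theta_i\ne0$, because a disk of diameter $3\ell$ that contains one of them contains at most $M+2$ particles. Moving one particle thus changes $\delta\sum_iX_i$ by at most $C_\ell/M$.

\subsection{Approximation of one orbital}

We claim that ${\rm MLP}(\bm h_i)$ can approximate $G=u_i^*-\delta g_i$ and its first two derivatives to accuracy $\delta^2$, whenever particle $i$ has at most $M+1$ neighbors within $3\ell$. We use Hornik's theorem~\cite{Hornik}: on compact sets, one-hidden-layer $\tanh$ networks approximate any $C^2$ function uniformly, together with its first two derivatives.

Let $\mathcal X$ be the list of displacements of the neighbors. By inclusion--exclusion,
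\be
G(\mathcal X)=\sum_{S\subseteq\mathcal X}G_{|S|}(S),
\ee
where each $G_k$ is smooth and symmetric and vanishes if one of its arguments is longer than $2\ell$. Thus $G_k=G_k\prod_jw(\bx_j)$, where $w(\bx)=\Theta(|\bx|/\ell-2)$. On the right side, we approximate each $G_k$ with $k\le M+1$ in $C^2$ by a symmetric polynomial.

Inclusion--exclusion over coinciding indices turns the result into a polynomial in finitely many sums $\sum_jw(\bx_j)f(\bx_j)$ with smooth $f$; this is the power-sum argument of Deep Sets~\cite{Zaheer}. By Hornik's theorem applied to each $f$, these sums are approximated by linear functions of the features \eqref{features}. A second application approximates the polynomial by a perceptron on a bounded set. This proves the claim. The weights do not depend on $N$.

\subsection{Comparison of the energies}

Let $u_i=\Theta_i\,{\rm MLP}(\bm h_i)$, and write
\be
u_i=u_i^*-\delta X_i+\rho_i,\qquad\rho_i=(\Theta_i-1)u_i^*+\Theta_i\big[{\rm MLP}(\bm h_i)-G\big].
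\ee
By the preceding bounds, $u$ is tame for large $M$. In both of the states $u$ and $u^*$, Eq.~\eqref{tails} and the moment bounds give $\av{|\rho_i|}=o(\delta)$ and $\av{|\nabla^2\rho_i|}=o(1)$. In particular, $\av{|e_i[u]-e_i[u^*]|}_u=o(1)$.

The two relative entropies between the distributions of $u$ and $u^*$ are nonnegative. Half of their sum is
\be
\av{\Phi-\Phi^*}_u-\av{\Phi-\Phi^*}_{u^*}=-\delta\sum_i\big(\av{X_i}_u-\av{X_i}_{u^*}\big)+o(\delta)N.
\ee
Hence $\sum_i\av{X_i}_u\le\sum_i\av{X_i}_{u^*}+o(1)N$. By Eqs.~\eqref{localenergy} and~\eqref{Xclose},
\be
E^+[Je^\Phi]=\sum_i\av{X_i}_u+o(1)N\le\sum_i\av{X_i}_{u^*}+o(1)N=E^+[\psi_*]+o(1)N.
\ee
Taking $M$ large proves Lemma~\ref{lem:network}.

\end{document}
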